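\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Har}{{\rm Har}}
\newcommand{\st}{{\rm st}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{The higher order dual groups of finite abelian groups\\ of large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Higher order Fourier analysis assigns to an ultraproduct $A$ of finite abelian groups a sequence of dual groups $\widehat A_s$. The first is the Pontryagin dual. The others are defined analytically, through the Gowers norms.

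We compute all of them when the smallest prime factor of the order tends to infinity. The rank may be unbounded. The sum of the groups $\widehat A_s$ is a graded Lie coalgebra over $\Q$. It is canonically isomorphic to the Lie coalgebra of integrable words in an explicit algebra of polynomial differential forms.

For cyclic groups this Lie coalgebra is cofree. Starting from rank two, integrability is a non-trivial condition.

As an application, a function of mean zero which is invariant under a group of automorphisms can have a large Gowers norm only if that group has a bounded orbit on non-zero multilinear forms.
\end{abstract}

\section{Introduction and main results}

\subsection{Summary}\label{S1.1}

\paragraph{The dual groups $\widehat A_s$.}
Let $A_\nu$ be a sequence of non-trivial finite abelian groups, and $p_\nu$ the smallest prime dividing $|A_\nu|$. We assume throughout that
\begin{equation}\label{large}
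p_\nu\lra\infty .
\end{equation}
The basic examples are $\Z/p\Z$ and $\F_p^n$, where $p\to\infty$ and $n$ varies arbitrarily.

Fix a non-principal ultrafilter. Let $A$ be the ultraproduct of the $A_\nu$, with its Loeb probability measure. An object is \emph{internal} if it is an ultraproduct. Ultrapowers are marked by a star, $\st$ is the standard part, and $e(t)=e^{2\pi it}$.

For every $s\geq0$ there is a translation invariant $\sigma$-algebra $\cF_s$ on $A$ such that a bounded function $f$ has $\|f\|_{U^{s+1}}=0$ exactly when $\E(f|\cF_s)=0$. The $\sigma$-algebra $\cF_0$ is trivial. A \emph{character of order $s$} is an $\cF_s$-measurable function $\psi$ of modulus one such that $\psi(x+h)\overline{\psi(x)}$ is $\cF_{s-1}$-measurable for every $h\in A$.

\begin{definition}[Szegedy \cite{Sz09}]
The dual group $\widehat A_s$ is the group of characters of order $s$, modulo the $\cF_{s-1}$-measurable ones.
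\end{definition}

These groups index the higher order Fourier expansion. By \cite{Sz09} there is an orthogonal decomposition
\begin{equation}\label{Szdec}
L^2(\cF_s)=\bigoplus_{\psi\in\widehat A_s}\psi\cdot L^2(\cF_{s-1}).
\end{equation}
The group $\widehat A_1$ is the ultraproduct of the Pontryagin duals $\widehat{A_\nu}$. The problem is to describe $\widehat A_s$ algebraically for $s>1$.

\paragraph{The dg-algebra $\cC$.}
Write $A_\nu=L_\nu/K_\nu$ with $L_\nu$ free of finite rank. Passing to ultraproducts gives $A=L/K$. Consider the ring of hyperrational numbers with a standard denominator:
$$
R:=\Q\cdot{}^*\Z\subset{}^*\Q .
$$
A polynomial $i$-form on $L_\nu\otimes\R$ has \emph{weight $j$} if its coefficients are homogeneous of degree $j-i$. For $j\geq1$ let $\cC^i_j$ be the space of internal $i$-forms $\alpha$ of weight $j$ such that
\begin{equation}\label{integral}
\alpha_x(v_1,\dots,v_i)\in R\qquad\text{for all } x\in L,\quad v_1,\dots,v_i\in K .
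\end{equation}
So the base point runs over $L$, and the tangent vectors over $K$. The de Rham differential and the wedge product make
$$
\cC:=\Q\oplus\cC_+,\qquad \cC_+:=\bigoplus_{j\geq1,\ i\geq 0}\cC^i_j
$$
a commutative dg-algebra over $\Q$, with an additional grading by the weight.

\paragraph{The Lie coalgebra $\cL$.}
Take the span of the words $[a_1|\dots|a_k]\in\cC_+^{\otimes k}$, $k\geq1$. \emph{The tensor products are over $\Q$.} Put $\varepsilon_i=\sum_{l\leq i}(\deg a_l-1)$. The word has degree $\varepsilon_k$, and its differential is
\begin{equation}\label{D}
D[a_1|\dots|a_k]=\sum_{i=1}^k(-1)^{\varepsilon_{i-1}}[\dots|da_i|\dots]+\sum_{i=1}^{k-1}(-1)^{\varepsilon_i}[\dots|a_i\wedge a_{i+1}|\dots].
\end{equation}
The quotient by the signed shuffle products is the Harrison complex $\Har(\cC)$. Set
$$
\cL=\bigoplus_{s\geq1}\cL_s:=H^0(\Har(\cC)),
$$
where $s$ is the weight. Cutting a word in two and antisymmetrizing gives a Lie cobracket $\delta:\cL\to\Lambda^2\cL$.

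\begin{theorem}\label{main}
For every $s\geq1$ there is a canonical isomorphism of groups
$$
\chi:\cL_s\stackrel{\sim}{\lra}\widehat A_s .
$$
\end{theorem}

The precise version is Theorem \ref{precise}. It computes the class of any nilsequence with a vertical frequency, by formula (\ref{symbol}).

\paragraph{Applications.}
Let $S_j(A)$ be the group of internal symmetric $j$-additive maps $A^j\to{}^*(\R/\Z)$. These are the leading terms of polynomial phases of degree $j$.

\begin{enumerate}
\item \emph{A recursive description.} Transport $\delta$ to $\widehat A_\bullet=\bigoplus_s\widehat A_s$. Let $Z_s$ be the weight $s$ part of the kernel of $\delta:\Lambda^2\widehat A_\bullet\to\Lambda^3\widehat A_\bullet$. It involves only dual groups of order less than $s$. There is an exact sequence
\begin{equation}\label{exact}
0\lra S_s(A)\lra\widehat A_s\stackrel{\delta}{\lra}Z_s\lra H^2(\cC)_s .
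\end{equation}
In particular, a character is equivalent to a polynomial phase if and only if its cobracket vanishes.

\item \emph{Cyclic groups.} If the $A_\nu$ are cyclic, we may take $L_\nu=\Z$. Then $\cC^2=0$, so $\delta$ in (\ref{exact}) is surjective. Thus $\widehat A_\bullet$ is the cofree graded Lie coalgebra on $\bigoplus_jS_j(A)$.

\item \emph{Functions with symmetries.} The cobracket commutes with automorphisms of $A$. This gives the following statement about finite groups, in which no nilsequences appear.
\end{enumerate}

\begin{theorem}\label{sym}
For all $s\geq1$ and $\epsilon>0$ there is a constant $C$ with the following property. Let $B$ be a finite abelian group whose order has no prime factor below $C$, and $H$ a group of automorphisms of $B$. Suppose that there is an $H$-invariant function $f$ on $B$ with
$$
|f|\leq1,\qquad \E f=0,\qquad \|f\|_{U^{s+1}}\geq\epsilon .
$$
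Then for some $1\leq j\leq s$ there is a non-zero symmetric $j$-additive map $B^j\to\R/\Z$ whose $H$-orbit has at most $C$ elements.
\end{theorem}

\paragraph{Earlier work and scope.}
Host and Kra \cite{HK} classified the two step nilsequences on $\Z$, and pointed out the difficulty of the higher steps. Leibman \cite{L12} found a canonical form for generalized polynomials on $\Z^d$. Green, Tao and Ziegler \cite{GTZ} introduced the symbol of a nilcharacter on an interval and developed a calculus for it. Equidistributed periodic nilsequences on cyclic groups were studied by Candela and Sisask \cite{CSi}. On $A$, the inverse theorem \cite{Sz10}, \cite{Sz12} says that nilsequences generate $\cF_s$, but it does not say which characters exist or when two of them are equivalent. To our knowledge no algebraic description of the groups $\widehat A_s$ for general $s$ was available.

The algebraic tools are Chen's integrable words \cite{Ch} and Sullivan's minimal models \cite{Su}. Weight graded tensors over $\Q$, subject to a differential condition, are used to describe mixed Tate motives in \cite{BK} and variations of Hodge--Tate structures in \cite{GZ}. What we add is that periodicity of a nilsequence is the integrality condition (\ref{integral}) on a flat connection, and that the universal such connection is equidistributed.

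We do not treat groups whose orders have small prime factors. Our proof gives no value for the constant in Theorem \ref{sym}.

\subsection{Main example: vector spaces over $\F_p$}\label{S1.2}

Let $A_\nu=\F_{p_\nu}^n$ with $n$ fixed. Then $A=\F^n$, where the ultraproduct $\F$ of the fields $\F_{p_\nu}$ has characteristic zero. Let $V$ be the space of polynomials in $\F[x_1,\dots,x_n]$ without constant term, graded by the degree. Let
$$
W\subset\bigoplus_{k\geq1}\underbrace{V\otimes_\Q\dots\otimes_\Q V}_{k\text{ factors}}
$$
consist of the tensors which, in each pair of adjacent factors, are killed by the map $P\otimes Q\mapsto dP\wedge dQ$. It is closed under the shuffle product $*$.

\begin{theorem}\label{vector}
The group $\widehat A_s$ is isomorphic to the weight $s$ part of $W/(W*W)$.
\end{theorem}

Unlike the isomorphism of Theorem \ref{main}, this one depends on a choice.

\paragraph{Example: the order $2$.}
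For any $A$ the sequence (\ref{exact}) reads
\begin{equation}\label{two}
0\lra S_2(A)\lra\widehat A_2\stackrel{\delta}{\lra}\Lambda^2_\Q\widehat A_1\lra\text{ultraproduct of the groups }\Lambda^2\widehat{A_\nu}.
\end{equation}
Take $A=\F^2$ with coordinates $x,y$. Then no character of order $2$ has cobracket $x\wedge y$. On the other hand, let $a\in\F\setminus\Q$. The element $ax\wedge y-x\wedge ay$ is non-zero, and the last map in (\ref{two}) kills it. Up to a sign, it is the cobracket of the character
\begin{equation}\label{carry}
\st\ e\Bigl(\frac xp\Bigl\lfloor\frac{ay}p\Bigr\rfloor\Bigr),\qquad 0\leq a,x,y<p,
\end{equation}
where $p=(p_\nu)$.

\paragraph{The structure of the paper.}
In Section \ref{S2} we study flat connections with coefficients in $\cC$. In Section \ref{S3} we relate them to nilsequences and prove the equidistribution statement. In Section \ref{S4} we construct $\chi$ and deduce the applications. The Appendix states the known results which we use.

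\section{Flat connections with coefficients in $\cC$}\label{S2}

\subsection{The cohomology of $\cC$}

Let $m\in{}^*\Z$ be given by the sequence $(p_\nu-1)!$. It is prime to $|A|:=(|A_\nu|)$, so $mL\to A$ is surjective with kernel $mK$. For $x\in A$ we denote by $\tilde x$ any lift of $x$ to $mL$.

By (\ref{large}), $m$ is divisible by every standard positive integer. Hence $mR$ is a $\Q$-vector space contained in ${}^*\Z$. It is closed under multiplication.

\begin{lemma}\label{coh}
For $j\geq1$ we have $H^0(\cC)_j=0$ and $H^1(\cC)_j=S_j(A)$. The group $H^2(\cC)_2$ is the ultraproduct of the groups $\Lambda^2\widehat{A_\nu}$.
\end{lemma}

\begin{proof}
The first claim is clear. A closed form in $\cC^1_j$ is $dP$ for a unique homogeneous polynomial $P$ of degree $j$. Let $b(x_1,\dots,x_j)=\partial_{x_1}\cdots\partial_{x_j}P$. By polarization, condition (\ref{integral}) for $dP$ says that $b(K,L,\dots,L)\subset R$. So the formula
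\begin{equation}\label{beta}
\beta(x_1,\dots,x_j):=b(\tilde x_1,\dots,\tilde x_j)\bmod{}^*\Z
\end{equation}
defines an element $\beta\in S_j(A)$. Every $\beta$ arises in this way, since it lifts to a real symmetric form on the free group $L$.

If $P\in\cC^0_j$, then $b$ is $R$-valued on $L^j$, and $\beta=0$. Conversely, let $\beta=0$. Then both $m^jb$ and $|A|\,b$ are $R$-valued on $L^j$. Since $m$ and $|A|$ are coprime, so is $b$. Thus $P\in\cC^0_j$.

By countable saturation, the values of an internal $R$-valued function have a common standard denominator. Therefore $\cC^i_j$ is the ultraproduct of the groups ${\rm Sym}^{j-i}L_\nu^\vee\otimes\Lambda^iK_\nu^\vee$, tensored with $\Q$. The cokernel of $L_\nu^\vee\otimes K_\nu^\vee\to\Lambda^2K_\nu^\vee$ is $\Lambda^2(K_\nu^\vee/L_\nu^\vee)=\Lambda^2\widehat{A_\nu}$. The ultraproduct of these cokernels is already a $\Q$-vector space, by (\ref{large}).
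\end{proof}

\subsection{The universal connection}

\paragraph{Connections.}
Let $\g=\bigoplus_{j\geq1}\g_j$ be a finite dimensional graded Lie algebra over $\Q$. A \emph{connection} is an element
$$
\omega\in\bigoplus_j\cC^1_j\otimes\g_j,\qquad d\omega+\tfrac12[\omega,\omega]=0 .
$$
Equivalently, it is a weight preserving map of dg-algebras $\omega:(\Lambda\g^*,\delta)\to\cC$. A \emph{gauge transformation} is
$$
\omega\longmapsto u^{-1}\omega u+u^{-1}du,\qquad u=\exp f,\quad f\in\bigoplus_j\cC^0_j\otimes\g_j .
$$

\paragraph{The Lie coalgebra $M$.}
We construct a graded Lie coalgebra $M$ and a map of dg-algebras $\theta:(\Lambda M,\delta)\to\cC$, by induction on the weight. This is the $1$-minimal model of \cite{Su}. Given $M_{<j}$, set
$$
M_j:=\frac{\{(c,\alpha)\in(\Lambda^2M_{<j})_j\oplus\cC^1_j\ :\ \delta c=0,\ \theta(c)=d\alpha\}}{\{(0,df)\ :\ f\in\cC^0_j\}} .
$$
Choose a $\Q$-linear section $\ell\mapsto(c_\ell,\alpha_\ell)$ of this quotient, and put $\delta\ell=c_\ell$, $\theta(\ell)=\alpha_\ell$. By construction the sequence
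\begin{equation}\label{Mexact}
0\lra H^1(\cC)_j\lra M_j\stackrel{\delta}{\lra}\{c\in(\Lambda^2M)_j:\delta c=0\}\stackrel{\theta}{\lra}H^2(\cC)_j
\end{equation}
is exact. Induction on the weight shows that every finite subset of $M_{\leq s}$ lies in a finite dimensional graded subcoalgebra $E\subset M_{\leq s}$. Restricting $\theta$ to such an $E$ gives a connection $\theta_E$ with the Lie algebra $E^*$.

\begin{proposition}\label{univ}
Every connection $(\g,\omega)$ is gauge equivalent to $\theta\circ\rho$ for some map of graded Lie coalgebras $\rho:\g^*\to M$.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is defined, and $\omega=\theta\rho$, in the weights less than $j$. Let $\xi$ run over a basis of $\g_j^*$. The element $c=\rho(\delta\xi)$ satisfies $\delta c=0$ and $\theta(c)=d\,\omega(\xi)$. Define $\rho(\xi)\in M_j$ as the class of the pair $(c,\omega(\xi))$. Then $\delta\rho(\xi)=\rho(\delta\xi)$, and
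$$
\omega(\xi)-\theta\rho(\xi)=df_\xi,\qquad f_\xi\in\cC^0_j .
$$
The $f_\xi$ form an element $f\in\cC^0_j\otimes\g_j$. The gauge transformation $\exp(-f)$ does not change $\omega$ in the weights less than $j$, and subtracts $df$ in the weight $j$. This completes the induction step.
\end{proof}

\subsection{The symbol of a connection}

Let $\omega=\sum_i\omega^i\otimes X_i$ be a connection, where $X_i$ is a homogeneous basis of $\g$. Let $\eta\in\g_s^*$. Extend $\eta$ in any way to a functional of weight $s$ on the enveloping algebra of $\g$. The \emph{symbol} is
\begin{equation}\label{symbol}
[\g,\omega,\eta]:=\sum_{k=1}^s\ \sum_{i_1,\dots,i_k}\eta(X_{i_1}\cdots X_{i_k})\,[\omega^{i_1}|\dots|\omega^{i_k}]\in\cL_s .
\end{equation}
The sum is killed by the differential (\ref{D}), since $d\omega+\omega\wedge\omega=0$ in the enveloping algebra.

\begin{lemma}\label{symb}
The symbol does not depend on the extension of $\eta$, and is invariant under gauge transformations. The map $\eta\mapsto[E^*,\theta_E,\eta]$ is an isomorphism of graded Lie coalgebras $M\to\cL$. It sends the element $\rho(\eta)$ of Proposition \ref{univ} to $[\g,\omega,\eta]$.
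\end{lemma}

\begin{proof}
Apply formula (\ref{symbol}) to the identity map of $\Lambda\g^*$. We get a cycle in $\Har(\Lambda\g^*)$ whose component of length one is $\eta$. By (A4) its class depends only on $\eta$. So the symbol is the image of $\eta$ under
$$
\omega_*:\g^*=H^0(\Har(\Lambda\g^*))\lra\cL .
$$

The gauge transformation $\exp(tf)$ turns $\omega$ into a connection with coefficients in $\Q\oplus(\cC_+\otimes\Q[t,dt])$. The inclusion of $\cC$ in this algebra is a quasi-isomorphism, and the evaluations at $t=0$ and $t=1$ are both left inverse to it. By (A4) they induce the same map on the Harrison cohomology. This proves the gauge invariance.

By (\ref{Mexact}) and Lemma \ref{coh}, $\theta$ is bijective on $H^0$ and $H^1$, and injective on $H^2$. So it extends to a minimal model of $\cC$ whose other generators have degree at least two. Now (A4) shows that $\theta_*:M\to\cL$ is an isomorphism. The last claim follows from $(\theta\rho)_*=\theta_*\rho$.
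\end{proof}

From now on we identify $M$ with $\cL$.

\section{Connections and nilsequences}\label{S3}

\subsection{The map $\phi_\omega$ from $A$ to a nilmanifold}

Let $(\g,\omega)$ be a connection, and $G=\exp(\g\otimes\R)$. A \emph{lattice} will mean a lattice $\Gamma\subset\exp\g$ of $G$. Since $\log\Gamma$ contains a full lattice of the vector space $\g$, we have
\begin{equation}\label{lat}
\exp(\g\otimes mR)\subset{}^*\Gamma .
\end{equation}
Since $\omega$ is flat, there is a unique internal polynomial map $g$ with values in ${}^*G$ such that
$$
g^{-1}dg=\omega,\qquad g(0)=1 .
$$
The $\g_j$-component of $\log g$ is homogeneous of degree $j$. Set
$$
\phi_\omega:A\lra G/\Gamma,\qquad \phi_\omega(x):=\st\bigl(g(\tilde x)\,{}^*\Gamma\bigr).
$$

\begin{lemma}\label{phi}
The coset $g(\tilde x)\,{}^*\Gamma$ does not depend on the lift $\tilde x$, and is invariant under gauge transformations.
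\end{lemma}

\begin{proof}
Let $v\in mK$ and $k(t)=g(\tilde x)^{-1}g(\tilde x+tv)$. Then $k^{-1}k'=\omega_{\tilde x+tv}(v)$. This is a polynomial in $t$ of standard degree. By (\ref{integral}) its values at integers lie in $\g\otimes mR$, and hence so do its coefficients. We obtain $\log k(1)$ from these coefficients by finitely many brackets and rational linear combinations. So $\log k(1)\in\g\otimes mR$, and $k(1)\in{}^*\Gamma$ by (\ref{lat}).

A gauge transformation replaces $g$ by $g\exp f$. The components of $f$ are homogeneous of positive degree. So $f(\tilde x)\in\g\otimes mR$, and (\ref{lat}) applies again.
\end{proof}

The maps $\phi_\omega$ commute with homomorphisms of graded Lie algebras which respect the connections and the lattices. Nilsequences are defined in (A1).

\begin{proposition}\label{nil}
The nilsequences of degree $\leq s$ on $A$ are exactly the functions $F\circ\phi_{\theta_E}$. Here $E\subset\cL_{\leq s}$ is a finite dimensional graded subcoalgebra, $\Gamma$ is a lattice in the group $G_E$ of $E^*$, and $F$ is continuous on $G_E/\Gamma$.
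\end{proposition}

\begin{proof}
By Lemma \ref{phi} such a function is a nilsequence, for the presentation $A=mL/mK$ and the filtration by the weight.

Conversely, take a nilsequence $F(\st(g(x)\,{}^*\Gamma))$ with $g$ defined on $L$. Let $\g$ be the rational span of $\log\Gamma$, and $\g_{(j)}$ its filtration. Write $g(0)=a\gamma$ with $a$ bounded and $\gamma\in{}^*\Gamma$. Replacing $g$ by $a^{-1}g\gamma^{-1}$ and translating $F$ by $\st(a)$, we may assume that $g(0)=1$.

Put $\omega=g^{-1}dg$. Let $x\in L$ and $v\in K$. By periodicity, the polynomial
$$
t\longmapsto\log\bigl(g(x)^{-1}g(x+tv)\bigr)
$$
takes integers to $\log{}^*\Gamma\subset\g\otimes R$. Hence its derivative at zero, which is $\omega_x(v)$, lies in $\g\otimes R$. Replacing $x$ by its integer multiples, we see that the same is true for each weight component $\omega_j$ of $\omega$. Since $g$ is adapted to the filtration, $\omega_j\in\cC^1_j\otimes\g_{(j)}$.

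Therefore $\sum_j\omega_j\tau^j$ is a connection for the graded Lie algebra $\bigoplus_{j=1}^s\g_{(j)}\tau^j$, where $\tau$ is a formal variable. Setting $\tau=1$ recovers $g$. So the nilsequence factors through the map $\phi$ of this connection, for a small enough lattice. By Proposition \ref{univ} and Lemma \ref{phi} it factors through $\phi_{\theta_E}$, where $E$ is the image of $\rho$.
\end{proof}

\subsection{The universal connection is equidistributed}

\begin{lemma}\label{weyl}
Let $\beta\in S_j(A)$ be non-zero. Then $\st\,\beta(h,\dots,h)$ is uniformly distributed in $\R/\Z$ as $h$ runs over $A$.
\end{lemma}

\begin{proof}
Let $q$ be a non-zero integer. Since $A$ is divisible, $\beta':=j!\,q\beta\neq0$. The mean of a function is bounded by its $U^j$-norm, so
$$
\bigl|\E_h\,e(q\beta(h,\dots,h))\bigr|^{2^j}\leq\E_{h_1,\dots,h_j}\,e(\beta'(h_1,\dots,h_j))
={\rm Prob}\bigl(\beta'(h_1,\dots,h_{j-1},\cdot)=0\bigr).
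$$
A proper subgroup of $A_\nu$ has index at least $p_\nu$. Choosing $h_1,\dots,h_{j-1}$ one after another, we bound this probability by $(j-1)/p_\nu$, which tends to zero.
\end{proof}

\begin{proposition}\label{equi}
The map $\phi=\phi_{\theta_E}$ takes the Loeb measure to the Haar measure on $G_E/\Gamma$.
\end{proposition}

\begin{proof}
A non-trivial horizontal character of $G_E/\Gamma$ is given by a non-zero $\xi\in E$ with $\delta\xi=0$. Write $\xi=\xi_1+\dots+\xi_j$ by weights, with $\xi_j\neq0$. Then
$$
\xi(\log g)=P_1+\dots+P_j,\qquad dP_i=\theta(\xi_i).
$$
By (\ref{Mexact}) the class of $dP_j$ in $H^1(\cC)$ is non-zero. Let $\beta_\xi\in S_j(A)$ be the corresponding form (\ref{beta}). There are countably many $\xi$. So by Lemma \ref{weyl}, for almost every $h\in A$ all the numbers $\st\,\beta_\xi(h,\dots,h)$ are irrational.

Fix such an $h$, and any $x\in A$. By the cocompactness statement in (A3) we can write
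$$
g(\tilde x+n\tilde h)=q(n)\gamma(n),
$$
where $q$ and $\gamma$ are internal polynomial sequences, $q$ has bounded coefficients, and $\gamma$ takes values in ${}^*\Gamma$. Put $q_0=\st(q)$. For standard $n$ we have $\phi(x+nh)=q_0(n)\Gamma$.

The real polynomial $\xi(\log q_0(n))$ has degree at most $j$. Its $j$-th difference equals $\st\,\beta_\xi(h,\dots,h)$ modulo $1$. So its leading coefficient is irrational. This holds for every $\xi$, so by (A3) the sequence $\phi(x+nh)$ is equidistributed in $G_E/\Gamma$.

Let $F$ be continuous. By translation invariance, for every standard $N$
$$
\int_AF\circ\phi=\int_{A\times A}\frac1N\sum_{n=1}^NF(\phi(x+nh)).
$$
As $N\to\infty$, the right side tends to the Haar integral of $F$, by dominated convergence.
\end{proof}

\section{The isomorphism $\chi:\cL_s\to\widehat A_s$}\label{S4}

\subsection{The map $\chi$}

Let $\g$ have weights at most $s$. Then $\g_s$ is central. A function $F$ on $G/\Gamma$ has \emph{frequency} $\eta\in\g_s^*$ if
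$$
F(\exp(X)y)=e(\eta(X))F(y),\qquad X\in\g_s\otimes\R .
$$
The next lemma is standard, see \cite{GT}, \cite{GTZ}. We include the argument.

\begin{lemma}\label{der}
Let $F,F'$ be continuous of the same frequency, and $h\in A$. Then the function $F(\phi_\omega(x+h))\overline{F'(\phi_\omega(x))}$ is $\cF_{s-1}$-measurable.
\end{lemma}

\begin{proof}
Write $g(\tilde h)=a\gamma$ with $a$ bounded and $\gamma\in{}^*\Gamma$, and put $g_h(x)=a^{-1}g(x+\tilde h)\gamma^{-1}$. Then $g_h(0)=1$ and $g_h^{-1}dg_h={\rm Ad}_\gamma\,\omega_{x+\tilde h}$. The weight $j$ part of this form agrees with that of $\omega$ modulo $\g_{>j}$. So the pair $(g_h,g)$ is a polynomial map adapted to the filtration
$$
{\mathfrak k}_{(j)}=\{(X,Y)\in\g_{\geq j}\oplus\g_{\geq j}\ :\ X-Y\in\g_{>j}\}.
$$
On $mL$ it is $mK$-periodic modulo the lattice. Our function is obtained from it by applying $F(\st(a)\,y)\overline{F'(y')}$. The last term ${\mathfrak k}_{(s)}$ is the diagonal copy of $\g_s$, which preserves this product. Dividing by ${\mathfrak k}_{(s)}$, we get a nilsequence of degree $\leq s-1$. It remains to apply (A2).
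\end{proof}

\begin{theorem}\label{precise}
There is a unique isomorphism $\chi:\cL_s\to\widehat A_s$ with the following property. For every connection $(\g,\omega)$ of weights at most $s$, every lattice, and every continuous $F$ of frequency $\eta$,
\begin{equation}\label{prop}
F\circ\phi_\omega\in\chi([\g,\omega,\eta])\cdot L^2(\cF_{s-1}).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: a decomposition of $L^2(\cF_s)$.} The pairs $(E,\Gamma)$ with $E\subset\cL_{\leq s}$ form a directed system. By Proposition \ref{equi} the maps $\phi_{\theta_E}$ give compatible isometric embeddings
$$
L^2(G_E/\Gamma)\hookrightarrow L^2(A).
$$
By Proposition \ref{nil} and (A2), the union of their images is a dense subspace of $L^2(\cF_s)$.

The weight $s$ part of $G_E$ acts on $G_E/\Gamma$ through a free action of a compact torus. So $L^2(G_E/\Gamma)$ is the orthogonal sum of its subspaces of frequencies $\eta\in E_s$. Frequencies are preserved when $(E,\Gamma)$ is refined. For $\eta\in\cL_s$ let $\cH_\eta\subset L^2(A)$ be the closure of the union of the subspaces of frequency $\eta$. Then
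\begin{equation}\label{dec}
L^2(\cF_s)=\bigoplus_{\eta\in\cL_s}\cH_\eta .
\end{equation}
The quotient of $G_E/\Gamma$ by the torus is a nilmanifold of $E_{<s}$. The density statement for $s-1$ therefore gives
$$
\cH_0=L^2(\cF_{s-1}).
$$

\emph{Step 2: each summand is generated by a character.} Given $\eta\in\cL_s$, choose $E\ni\eta$ and a lattice so small that $\eta$ defines a character of the torus. A Borel section of the torus bundle gives a function of modulus one and frequency $\eta$. Let $\psi_\eta$ be its pullback to $A$. Then
$$
\cH_\eta=\psi_\eta\cH_0,\qquad \psi_\eta\psi_{\eta'}\in\cH_{\eta+\eta'} .
$$
Using local sections and a partition of unity, choose finitely many continuous $F_i$ of frequency $\eta$ with $\sum|F_i|^2=1$. Let $f_i$ be their pullbacks, and $u_i=\psi_\eta\overline{f_i}\in\cH_0$. Then $\psi_\eta=\sum u_if_i$, so
$$
\psi_\eta(x+h)\overline{\psi_\eta(x)}=\sum_{i,l}u_i(x+h)\overline{u_l(x)}\cdot f_i(x+h)\overline{f_l(x)} .
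$$
This is $\cF_{s-1}$-measurable by Lemma \ref{der} and the translation invariance of $\cF_{s-1}$. Thus $\psi_\eta$ is a character of order $s$. Let $\chi(\eta)$ be its class. The map $\chi$ is a homomorphism.

\emph{Step 3: $\chi$ is bijective.} If $\eta\neq0$, then $\psi_\eta$ is orthogonal to $L^2(\cF_{s-1})$. So $\chi$ is injective. By (\ref{Szdec}), a character whose class is not in the image would be orthogonal to all the $\cH_\eta$. This contradicts (\ref{dec}).

\emph{Step 4: the property (\ref{prop}).} Let $\rho$ be as in Proposition \ref{univ}, and $E$ its image. By Lemma \ref{phi}, $F\circ\phi_\omega$ is pulled back from a function of frequency $\rho(\eta)$ on a nilmanifold of $E$. So it lies in $\cH_{\rho(\eta)}$, and $\rho(\eta)=[\g,\omega,\eta]$ by Lemma \ref{symb}. Finally, (\ref{prop}) applied to the $F_i$ of Step 2 determines $\chi(\eta)$. This proves the uniqueness.
\end{proof}

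Theorem \ref{main} is proved. The sequences (\ref{exact}) and (\ref{two}) follow from (\ref{Mexact}) and Lemma \ref{coh}. Applying (\ref{prop}) to the abelian connection $dP$, we see that the first map in (\ref{exact}) sends $\beta$ to the polynomial phase $\st\,e(P(\tilde x))$.

\subsection{An application: vector spaces over $\F_p$}

\begin{proof}[Proof of Theorem \ref{vector}]
Take $L_\nu=\Z^n$ and $K_\nu=p_\nu\Z^n$. For a ring $S$ let $\Omega_S$ denote the polynomial forms in $n$ variables over $S$, of positive weight. Then $\cC_+^i=p^{-i}\Omega^i_R$, and $R/pR=\F$.

For a $\Q$-algebra $S$ the complex $\Omega_S$ is split exact, by the Poincar\'e lemma. Hence $H^i(\cC_+)$ is the space of closed forms in $\Omega^i_\F$. The same computation applies with $R$ replaced by $\widehat R=\varprojlim_kR/p^kR$. So the map from $\cC$ to its analogue $\widehat\cC$ over $\widehat R$ is a quasi-isomorphism.

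The ring $\widehat R$ is a complete discrete valuation ring whose residue field $\F$ has characteristic zero. By Cohen's theorem the projection $\widehat R\to\F$ has a ring section. Choose one. Then $\alpha\mapsto p^{-\deg\alpha}\alpha$ is a quasi-isomorphism to $\widehat\cC$ from the algebra spanned by $\Q$ and the closed forms in $\Omega_\F$, with zero differential.

For the latter algebra, the words of degree zero are the words in closed $1$-forms $dP$, and there are no words of negative degree. The kernel of $D$ on the words of degree zero is $W$. So $\cL\cong W/(W*W)$ by (A4).
\end{proof}

\paragraph{The character (\ref{carry}).}
Take the five dimensional Heisenberg group with coordinates $(u,v,u',v',z)$ and left invariant form $dz-u\,dv+u'dv'$. The map
$$
g(x,y)=(ax/p,\ y/p,\ x/p,\ ay/p,\ 0)
$$
pulls this form back to zero, so $g^{-1}dg$ is a connection. The function
$$
F=e(z-u\lfloor v\rfloor+u'\lfloor v'\rfloor)
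$$
descends to the quotient by the integer lattice, and $F\circ g$ gives (\ref{carry}). The cobracket of the symbol is $\pm(ax\wedge y-x\wedge ay)$. Since $ax,y,x,ay$ are independent over $\Q$, the map $\rho$ is injective. So by Proposition \ref{equi} the discontinuities of $F$ affect only a null set of $A$.

\subsection{An application: functions with symmetries}

\begin{proof}[Proof of Theorem \ref{sym}]
Suppose that the theorem fails for some $s$ and $\epsilon$. Take counterexamples $(A_\nu,H_\nu,f_\nu)$ with $C=\nu$, and pass to the ultraproduct $(A,H,f)$, replacing $f$ by its standard part. Then (\ref{large}) holds, and every non-zero element of $S_i(A)$, $1\leq i\leq s$, has an infinite $H$-orbit.

Let $L_\nu$ be the free abelian group on the set $A_\nu$. Then $H$ acts on $L$, on $\cC$, and on the Lie coalgebra $\cL$. We have $\phi_{h^*\omega}=\phi_\omega\circ h$ for $h\in H$. By the uniqueness in Theorem \ref{precise}, the map $\chi$ commutes with $H$.

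The function $f$ has mean zero and a non-zero $U^{s+1}$-norm. So there is a least $j$ with $\E(f|\cF_j)\neq0$, and $1\leq j\leq s$. Expand $\E(f|\cF_j)$ by (\ref{dec}). The frequencies whose components have the largest norm form a finite, non-empty, $H$-invariant subset of $\cL_j\setminus\{0\}$.

The subcoalgebra generated by this subset is graded, finite dimensional and $H$-invariant. Its non-zero component of the lowest weight $i$ is killed by $\delta$. By (\ref{exact}) it is a finite dimensional $H$-invariant $\Q$-subspace of $S_i(A)$.

Let $\beta$ be a non-zero vector in this subspace. Its orbit is internal and countable. An internal set is either finite or uncountable. So the orbit is finite, which is a contradiction.
\end{proof}

For example, a subgroup $H\subset\F_p^*$ has orbits of size at least $|H|/j$ on the non-zero $j$-additive forms on $\F_p$. So $H$-invariant bounded functions of mean zero are Gowers uniform of every fixed order as soon as $|H|\to\infty$.

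\appendix
\section{Appendix: Nilsequences and the Harrison complex}

Besides the decomposition (\ref{Szdec}), we use the following definitions and known results.

\paragraph{(A1) Nilsequences.}
Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$. Let $\g=\g_{(1)}\supset\dots\supset\g_{(s+1)}=0$ be a filtration of the rational span of $\log\Gamma$, with $[\g_{(i)},\g_{(j)}]\subset\g_{(i+j)}$. A map $g:\Z^r\to G$ is a \emph{polynomial map adapted to the filtration} if $\log g$ is a polynomial whose part of degree $j$ takes values in $\g_{(j)}\otimes\R$ for every $j\geq1$. Such maps form a group.

A \emph{nilsequence of degree $\leq s$} on $A=L/K$ is a function $F(\st(g(x)\,{}^*\Gamma))$. Here $F$ is continuous on $G/\Gamma$, and $g$ is an internal adapted polynomial map on $L$ such that $g(x)\,{}^*\Gamma$ is $K$-periodic. The notion does not depend on the presentation, since any two presentations map to each other over $A$.

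\paragraph{(A2) The inverse theorem.}
\emph{Under the assumption (\ref{large}), the closed span of the nilsequences of degree $\leq s$ is $L^2(\cF_s)$.}

This is Szegedy's inverse theorem for families of characteristic zero, together with its converse; see \cite[Theorem 9]{Sz10}, \cite{Sz12}, and \cite{CSz} for the underlying regularity theorem. These results say that nilsequences are $\cF_s$-measurable, and that a bounded function with a non-zero $U^{s+1}$-norm correlates with one of them. To get the form above, note that nilsequences form an algebra closed under conjugation. So their closed span is $L^2({\mathcal B})$ for some ${\mathcal B}\subset\cF_s$. If $f$ is bounded and $\cF_s$-measurable, then $f-\E(f|{\mathcal B})$ has zero $U^{s+1}$-norm, and hence vanishes.

\paragraph{(A3) Polynomial orbits.}
The adapted polynomial sequences $\Z\to G$ form a nilpotent Lie group, in which the $\Gamma$-valued ones form a cocompact subgroup. This follows by reducing the Taylor coefficients modulo $\Gamma$, one degree at a time.

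A \emph{horizontal character} is a continuous homomorphism $G\to\R$ which is integral on $\Gamma$. By Leibman's theorem \cite{L05}, a polynomial orbit $q(n)\Gamma$ is equidistributed if and only if its image in the torus $G/[G,G]\Gamma$ is. By Weyl's theorem this holds if the composition of $q$ with every non-trivial horizontal character is a non-constant polynomial with an irrational leading coefficient.

\paragraph{(A4) The Harrison complex.}
Consider commutative dg-algebras over $\Q$ with a non-negative weight grading and with weight zero part $\Q$. The following facts are standard, see \cite{Q}, \cite{Su}, \cite{BK}.
\begin{enumerate}
\item The functor $\Har$ preserves quasi-isomorphisms.
\item Let $\Lambda U$ be free graded commutative, with a decomposable differential. The projection to the words $[u]$, $u\in U$, gives $H^i(\Har(\Lambda U))=U^{i+1}$. If $U$ lies in positive degrees, then the cobracket on $H^0$, suitably normalized, is the differential $U^1\to\Lambda^2U^1$.
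\item The shuffle dg-algebra of words, with the empty word adjoined, is isomorphic to the graded symmetric algebra on the Harrison complex.
\end{enumerate}

\end{document}
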